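\documentclass[12pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{a4}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\newcommand\RS{\mathrm{RS}}
\newcommand\goe{\mathfrak g}
\newcommand\ii{\mathbf i}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
  \newtheorem*{theorem*}{Theorem}
  \newtheorem*{corollary*}{Corollary}
  \newtheorem{lemma}{Lemma}

\begin{document}

\title[Analytic torsion of (2,3,5) nilmanifolds]{Analytic torsion of (2,3,5) nilmanifolds\\ via orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Haller's theorem that the Rumin complex of a (2,3,5) nilmanifold, twisted by a nontrivial unitary character, has analytic torsion one. We show that every conjugacy class contributes zero to the trace formula for the torsion.
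\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Ray and Singer \cite{RS71} defined the analytic torsion of a closed manifold as a regularized determinant of its de~Rham complex. On a filtered manifold the same cohomology is computed by the smaller Rumin complex \cite{R99,R01}, and one may ask whether the torsion is the same as well. In contact geometry this question goes back to Rumin and Seshadri \cite{RS12}, see also \cite{AQ22}. For (2,3,5) distributions the torsion was defined by Haller \cite{H22}, who went on to compute it on nilmanifolds \cite{H25}. Here we give a simpler proof of his result.

Let $\goe=\goe_{-3}\oplus\goe_{-2}\oplus\goe_{-1}$ be the Lie algebra with basis $X_1,X_2\in\goe_{-1}$, $X_3\in\goe_{-2}$, $X_4,X_5\in\goe_{-3}$ and nonzero brackets
\begin{equation}\label{E:brackets}
	[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5,
\end{equation}
and let $G$ be the corresponding simply connected group. Fix a left invariant (2,3,5) distribution $\mathcal D$ on $G$, that is, a left invariant bracket generating 2-plane field. Fix also a left invariant graded Euclidean inner product $g$ on the associated graded tangent bundle. For any lattice $\Gamma\subseteq G$ these data descend to $M=\Gamma\backslash G$. A unitary representation $\rho\colon\Gamma\to U(n)$ defines a flat bundle $F_\rho$ over $M$ with a parallel Hermitian metric $h_\rho$.

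The twisted Rumin complex consists of differential operators
\[
	D_q\colon C^\infty\bigl(M;H^q(\goe)\otimes F_\rho\bigr)\to C^\infty\bigl(M;H^{q+1}(\goe)\otimes F_\rho\bigr),\qquad q=0,\dotsc,4,
\]
and computes $H^*(M;F_\rho)$. The Heisenberg order of $D_q$ is $N_{q+1}-N_q$, where $(N_0,\dotsc,N_5)=(0,1,4,6,9,10)$. Choose positive integers $a_q$ and $\kappa$ with
\begin{equation}\label{E:kappa}
	a_q(N_{q+1}-N_q)=\kappa,\qquad q=0,\dotsc,4.
\end{equation}
The metrics $g$ and $h_\rho$ provide formal adjoints, and one puts
\begin{equation}\label{E:Delta}
	\Delta_{\rho,q}=(D_{q-1}D_{q-1}^*)^{a_{q-1}}+(D_q^*D_q)^{a_q},\qquad
	\zeta_\rho(s)=\sum_{q=0}^5(-1)^qN_q\tr\Delta_{\rho,q}^{-s}.
\end{equation}
The function $\zeta_\rho$ continues analytically to $s=0$. The analytic torsion, which is the alternating product of the regularized determinants of the $|D_q|$, is given by
\begin{equation}\label{E:tau}
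	\tau(M,\mathcal D,F_\rho,g,h_\rho)=\exp\bigl(\tfrac1{2\kappa}\zeta_\rho'(0)\bigr),
\end{equation}
see \cite[Section~2]{H22}.

The main theorem of \cite{H25} is the case $n=1$ of the following statement. Allowing higher rank does not lengthen our proof.

\begin{theorem*}
	Let $\Gamma$, $\mathcal D$ and $g$ be arbitrary as above. Suppose that $\rho\colon\Gamma\to U(n)$ has no nonzero invariant vector, for instance that $\rho$ is a nontrivial unitary character. Then the twisted Rumin complex is acyclic, and
	\[
		\tau(M,\mathcal D,F_\rho,g,h_\rho)=1.
	\]
\end{theorem*}

In the presence of cohomology one regards the torsion as a norm on the graded determinant line of $H^*(M;F_\rho)$, see \cite{H22}. As in \cite{H25}, the theorem implies:

\begin{corollary*}
	For every unitary representation $\rho\colon\Gamma\to U(n)$, the torsion of the Rumin complex and the Ray--Singer torsion define the same norm.
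\end{corollary*}

The only earlier proof we know of is the one in \cite{H25}. It classifies the lattices in $G$ and decomposes the complex into irreducible representations of $G$ by the Howe--Richardson multiplicity formula. The contributions are then summed by means of the Euler--Maclaurin formula and Epstein zeta functions. The torsion in each representation is taken from the companion paper \cite{H23}, which computes explicit spectra in the Schr\"odinger representations and a two-parameter heat expansion in the generic ones.

We use none of these ingredients, and no formula for the $D_q$. Instead we work on the geometric side of the trace formula. After averaging over nearby twists of $\rho$, the logarithm of the torsion becomes an absolutely convergent sum of integrals of one function $K$ over the nontrivial conjugacy classes of $G$. The Ray--Singer variation argument shows that these integrals are equivariant under a one-parameter group of graded automorphisms. For central and for generic classes this forces them to vanish by scaling. The remaining classes are limits of generic ones.

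Several of these ideas have precedents. Computing torsion by the trace formula is classical for locally symmetric spaces \cite{F86,MS91}, and trace formulas for the contact torsion appear in \cite{RS12}. The torsion attached to a conjugacy class, and its metric independence, are studied in \cite{L99,HS22}. Heat traces on nilmanifolds are treated by periodization in \cite{F22}. The commutator computation in Section~\ref{S:inv} is that of \cite{RS71,RS12,H22}, carried out for a different trace. Graded automorphisms, together with continuity in the character, were used in \cite[Theorem~1.3]{H22} to determine the torsion up to a constant for lattices with two generators. Finally, the limit in Section~\ref{S:orb} is a counterpart of the degeneration of generic representations into pairs of Schr\"odinger representations in \cite{H23}. There the information passes from the special objects to the generic ones, whereas we go the other way.

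Section~\ref{S:heat} introduces the heat kernel on $G$ and the function $K$. Section~\ref{S:deco} expresses the averaged torsion by orbital integrals of $K$. We prove their equivariance in Section~\ref{S:inv} and their vanishing in Section~\ref{S:orb}. Section~\ref{S:proof} concludes.

\section{The heat kernel}\label{S:heat}

Take a basis $X_1,X_2$ of $\mathcal D$ at the identity $e\in G$ and define $X_3,X_4,X_5$ by \eqref{E:brackets}. Since $\goe$ is 3-step nilpotent, this is a basis with no further nonzero brackets. After regrading $\goe$ we may therefore assume that $\mathcal D$ is spanned by $\goe_{-1}$. We remain free to change the basis $X_1,X_2$ of $\goe_{-1}$, as it is never required to be orthonormal.

We write $x=(x_1,\dotsc,x_5)$ for $\exp\sum x_iX_i$, so that $x^{-1}=-x$, and we fix a Haar measure $dx$. Let $\delta_\lambda$ be the dilation acting by $\lambda^j$ on $\goe_{-j}$. Its Jacobian is $\lambda^{10}$. The gauge
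\[
	|x|=|x_1|+|x_2|+|x_3|^{1/2}+|x_4|^{1/3}+|x_5|^{1/3}
\]
satisfies $|\delta_\lambda x|=\lambda|x|$ and $|xy|\leq C(|x|+|y|)$. A change of basis alters it by bounded factors.

The graded real vector space $V=H^*(\goe)$ inherits a Euclidean inner product from $g$. Let $N$ act by $N_q$ in degree $q$, and let $\str$ denote the graded trace. The Rumin differential of $G$ is a real left invariant differential operator $D=\sum_q D_q$ on $C^\infty(G,V)$, with $D^2=0$ and with $D_q$ homogeneous of degree $N_{q+1}-N_q$. The first formula in \eqref{E:Delta} defines a nonnegative left invariant operator $\Delta$ on $G$. It is homogeneous of degree $2\kappa$ and commutes with $D$ and $D^*$. The operators on $M$ are obtained by applying $D$, $D^*$ and $\Delta$ to functions $u\colon G\to V\otimes\C^n$ with $u(\gamma x)=\rho(\gamma)u(x)$ for $\gamma\in\Gamma$.

We use three facts, all of which already underlie the definition of the torsion.
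\begin{enumerate}[(a)]
	\item If $\phi$ is a graded automorphism of $G$ and $\phi^*$ is the induced map on $V$, then $D$ commutes with $u\mapsto\phi^*(u\circ\phi)$. This is naturality of the Rumin differential, see \cite[Lemma~3.2]{H22}.
	\item The operator $\Delta$ is Rockland: $\pi(\Delta)$ is injective on smooth vectors for every nontrivial irreducible unitary representation $\pi$ of $G$. See \cite[Theorem~3]{R99} and \cite[Lemma~2.14]{DH22}.
	\item A Rockland differential operator between vector bundles over a filtered manifold is hypoelliptic, see \cite[Theorem~A]{DH22}.
\end{enumerate}

Let $E_t=e^{-t\Delta}$ be the semigroup on $L^2(G,V)$ generated by the Friedrichs extension. We say that an operator $P$ has kernel $k_P$ if $(Pu)(x)=\int_Gk_P(y^{-1}x)u(y)\,dy$, and we write $\mathcal S$ for Schwartz space. The next lemma is standard, cf.~\cite[Theorem~4.25]{FS82} and \cite{DH20}. We recall the argument because we need it for systems.

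\begin{lemma}\label{L:heat}
	For $t>0$ the operator $E_t$ has a kernel $k_t\in\mathcal S(G,\End V)$, which preserves degrees and satisfies
	\begin{equation}\label{E:scaling}
		k_t(x)=t^{-5/\kappa}k_1\bigl(\delta_{t^{-1/2\kappa}}x\bigr),\qquad k_t(x^{-1})=k_t(x)^*,\qquad\int_Gk_t\,dx=\id.
	\end{equation}
\end{lemma}

\begin{proof}
	Give $\partial_t$ the weight $2\kappa$. Then $\partial_t+\Delta$ is Rockland on $\R\times G$. Indeed, if $(\ii\lambda+\pi(\Delta))v=0$ with $\lambda\in\R$ and $v\neq0$, then $\lambda=0$ by symmetry, and so $\pi$ is trivial by (b). By the kernel theorem, the left invariant operator $F\mapsto\int_0^\infty E_sF(t-s)\,ds$ is convolution with a distribution $k$ on $\R\times G$. This is a fundamental solution of $\partial_t+\Delta$, homogeneous of degree $-10$ and supported in $t\geq0$. By (c) it is smooth off the origin, and $k_t=k(t,\cdot)$ is the kernel of $E_t$.

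	Since $k$ vanishes for $t<0$, all its derivatives vanish to infinite order as $t\to0$, uniformly on $|x|=1$. By homogeneity this says that $k_1$ is a Schwartz function. The three identities follow from homogeneity, from $E_t^*=E_t$, and from $E_t\to\id$ strongly as $t\to0$.
\end{proof}

By \eqref{E:scaling} the $k_t$ form an approximate identity. Hence $E_t$ is a strongly continuous semigroup on $\mathcal S(G,V)$, on which $\partial_tE_t=-\Delta E_t=-E_t\Delta$. For a continuous operator $L$ on $\mathcal S(G,V)$, differentiating $E_{t-s}LE_s$ in $s$ gives Duhamel's formula
\begin{equation}\label{E:Duhamel}
	[L,E_t]=-\int_0^tE_{t-s}[L,\Delta]E_s\,ds.
\end{equation}
In particular, $E_t$ commutes with $D$ and $D^*$.

For any Schwartz function $\varphi$ on $G$ put $\varphi_t(x)=t^{-5/\kappa}\varphi(\delta_{t^{-1/2\kappa}}x)$. The substitution $\lambda=t^{-1/2\kappa}|x|$ shows that
\begin{equation}\label{E:bound}
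	\sup_{t>0}|\varphi_t(x)|+\int_0^\infty|\varphi_t(x)|\frac{dt}t\leq C(\varphi)\,|x|^{-10},\qquad x\neq e,
\end{equation}
where $C(\varphi)$ is a continuous seminorm. We may thus define
\begin{equation}\label{E:K}
	f_t(x)=\str\bigl(Nk_t(x)\bigr),\qquad K(x)=\int_0^\infty f_t(x)\frac{dt}t,\qquad x\neq e.
\end{equation}
The function $K$ is continuous on $G\setminus\{e\}$. Since $k_t$ is real, \eqref{E:scaling} and \eqref{E:bound} give
\begin{equation}\label{E:K.prop}
	K(\delta_\lambda x)=\lambda^{-10}K(x),\qquad K(-x)=K(x),\qquad|K(x)|\leq C|x|^{-10}.
\end{equation}

\section{Decomposition of the zeta function}\label{S:deco}

Let $\Omega\subseteq G$ be a relatively compact measurable fundamental domain for $\Gamma$. Unfolding the convolution with $k_t$ gives the trace formula
\begin{equation}\label{E:trace}
	\tr e^{-t\Delta_{\rho,q}}=\sum_{\gamma\in\Gamma}\tr\rho(\gamma)\int_\Omega\tr k_{t,q}(x^{-1}\gamma x)\,dx,
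\end{equation}
where $k_{t,q}$ is the component of $k_t$ in degree $q$. Indeed, for smooth equivariant $u$ the function $\int_Gk_t(y^{-1}x)u(y)\,dy$ is smooth and equivariant, solves the heat equation, and tends to $u$ uniformly as $t\to0$. Hence it equals $e^{-t\Delta_\rho}u$. So $e^{-t\Delta_\rho}$ has the smooth kernel $\sum_\gamma k_t(y^{-1}\gamma^{-1}x)\otimes\rho(\gamma)$ on $M$, and \eqref{E:trace} follows because $\tr k_{t,q}$ is even.

From now on $\rho$ has no nonzero invariant vector.

\begin{lemma}\label{L:acyclic}
	The operator $\Delta_\rho$ has trivial kernel, and the twisted Rumin complex is acyclic.
\end{lemma}

\begin{proof}
	A harmonic section is a bounded smooth function $u$ on $G$ such that $u(x)=\int_Gk_t(y^{-1}x)u(y)\,dy$ for all $t>0$. By \eqref{E:scaling},
	\[
		\|X_ju\|_\infty\leq\|X_jk_t\|_{L^1}\|u\|_\infty\to0\qquad\text{as $t\to\infty$,}
	\]
	for each $j$. So $u$ is a constant vector fixed by $\rho$, and $u=0$. Thus $\Delta_\rho$ is invertible on smooth sections. If $D_qv=0$, then $v'=\Delta_\rho^{-1}v$ satisfies $D_qv'=0$ too, and $v=(D_{q-1}D_{q-1}^*)^{a_{q-1}}v'$ is exact.
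\end{proof}

The sum of $|\gamma|^{-10}$ over $\Gamma\setminus\{e\}$ diverges, so we cannot integrate \eqref{E:trace} against $dt/t$ term by term. A little decay in the abelianization repairs this. Let $p\colon G\to\R^2$ be the homomorphism $p(x)=(x_1,x_2)$.

\begin{lemma}\label{L:sum}
	There is $c_0>0$ with $|x^{-1}\gamma x|\geq c_0$ for $x\in\Omega$ and $e\neq\gamma\in\Gamma$. Moreover,
	\[
		\sum_{\gamma\neq e}\frac1{1+\|p(\gamma)\|}\int_\Omega|x^{-1}\gamma x|^{-10}dx<\infty.
	\]
\end{lemma}

\begin{proof}
	The first claim holds since $\Gamma$ is discrete and $\Omega$ is relatively compact. Put $w(y)=(1+\|p(y)\|)^{-1}(1+|y|)^{-10}$. The variables $y_3,y_4,y_5$ have total weight eight, so integrating them out leaves $O((1+\|p(y)\|)^{-3})$. Hence $w\in L^1(G)$. By the first claim and the quasi-triangle inequality, the term of the series with index $\gamma$ is at most $C\int_{\gamma\Omega}w$.
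\end{proof}

For each conjugacy class $[\gamma]$ of $\Gamma$ define a Radon measure $\mu_{[\gamma]}$ on $G$ by
\[
	\int\varphi\,d\mu_{[\gamma]}=\int_{\Gamma\backslash G}\sum_{\gamma'\in[\gamma]}\varphi(x^{-1}\gamma'x)\,dx.
\]
It is carried by the conjugacy class of $\gamma$ in $G$. It is invariant under conjugation, because $dx$ is right invariant on $\Gamma\backslash G$.

\begin{lemma}\label{L:deco}
	There is a continuous function $T$ on an open neighborhood $W$ of $0\in\R^2$ such that $T(0)=\zeta_\rho'(0)$ and, for all $\psi\in C_c^\infty(W)$,
	\begin{equation}\label{E:deco}
		\int_W\psi(\xi)T(\xi)\,d\xi=\sum_{[\gamma]\neq[e]}\tr\rho(\gamma)\,\hat\psi(p(\gamma))\int K\,d\mu_{[\gamma]}.
	\end{equation}
	Here $\hat\psi(m)=\int\psi(\xi)e^{\ii\langle\xi,m\rangle}d\xi$.
\end{lemma}

\begin{proof}
	For $\xi\in\R^2$ consider the unitary representation $\rho_\xi(\gamma)=e^{\ii\langle\xi,p(\gamma)\rangle}\rho(\gamma)$. With $c=n\vol(\Omega)\str(Nk_1(e))$, the trace formula gives
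	\begin{equation}\label{E:theta}
		\theta_\xi(t):=\str\bigl(Ne^{-t\Delta_{\rho_\xi}}\bigr)-ct^{-5/\kappa}
		=\sum_{\gamma\neq e}\tr\rho_\xi(\gamma)\int_\Omega f_t(x^{-1}\gamma x)\,dx.
	\end{equation}
	By \eqref{E:scaling} we have $|k_t(y)|\leq Ct|y|^{-10-2\kappa}$. Lemma~\ref{L:sum} therefore shows that $\theta_\xi(t)=O(t)$ uniformly in $\xi$, and that $\theta_\xi(t)$ and $\tr e^{-t\Delta_{\rho_\xi}}$ are continuous in $\xi$.

	By Lemma~\ref{L:acyclic} there is $t_0$ with $\tr e^{-t_0\Delta_\rho}<\frac12$. The same inequality holds for $\rho_\xi$ with $\xi$ in a neighborhood $W$ of $0$. It implies $\tr e^{-t\Delta_{\rho_\xi}}\leq2^{-t/t_0}$ for $t\geq t_0$. Hence $|\theta_\xi(t)|\leq C\min(t,t^{-5/\kappa})$ for $\xi\in W$, and
	\[
		T(\xi):=\int_0^\infty\theta_\xi(t)\frac{dt}t
	\]
	is continuous on $W$. The Mellin transform gives
	\[
		\Gamma(s)\zeta_\rho(s)=\int_0^1t^s\theta_0(t)\frac{dt}t+\frac c{s-5/\kappa}+\int_1^\infty t^s\bigl(\theta_0(t)+ct^{-5/\kappa}\bigr)\frac{dt}t.
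	\]
	The right hand side is holomorphic at $s=0$, with value $T(0)$. As $1/\Gamma(s)=s+O(s^2)$, we get $\zeta_\rho'(0)=T(0)$.

	Finally, integrating \eqref{E:theta} against $\psi(\xi)\,d\xi$ and then against $dt/t$ yields
	\[
		\int_W\psi(\xi)T(\xi)\,d\xi=\int_0^\infty\sum_{\gamma\neq e}\tr\rho(\gamma)\,\hat\psi(p(\gamma))\int_\Omega f_t(x^{-1}\gamma x)\,dx\,\frac{dt}t.
	\]
	Since $|\hat\psi(m)|\leq C(1+\|m\|)^{-1}$, this converges absolutely by \eqref{E:bound} and Lemma~\ref{L:sum}. We may thus integrate over $t$ first and collect conjugate elements, which gives \eqref{E:deco}.
\end{proof}

\section{Invariance under graded automorphisms}\label{S:inv}

For $\eps>0$ consider the graded automorphism
\[
	\phi_\eps(x)=(x_1,\eps x_2,\eps x_3,\eps x_4,\eps^2x_5),
\]
whose Jacobian is $\eps^5$. We call a positive measure $\mu$ on $G\setminus\{e\}$ \emph{admissible} if it is invariant under conjugation and $\int|x|^{-10}d\mu<\infty$.

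\begin{lemma}\label{L:inv}
	For every admissible measure $\mu$ and all $\eps>0$,
	\[
		\int K\,d\mu=\eps^5\int K\circ\phi_\eps\,d\mu.
	\]
\end{lemma}

\begin{proof}
	The operators with kernel in $\mathcal S(G,\End V)$ form an algebra. It is stable under composition, on either side, with left invariant differential operators. On this algebra put $\tr_\mu P=\int\tr k_P\,d\mu$, and define $\str_\mu$ likewise. We have
	\begin{align*}
		\tr_\mu(PQ)&=\iint\tr\bigl(k_P(y^{-1}x)k_Q(y)\bigr)\,d\mu(x)\,dy,\\
		\tr_\mu(QP)&=\iint\tr\bigl(k_P(xy^{-1})k_Q(y)\bigr)\,d\mu(x)\,dy,
	\end{align*}
	and these agree since $\mu$ is invariant. As $E_t=E_{t/2}E_{t/2}$, it follows that $\tr_\mu$ is cyclic on all products of left invariant differential operators and at least one heat operator.

	Put $U_\eps u=\phi_\eps^*(u\circ\phi_\eps)$ and
	\[
		Y=\tfrac\partial{\partial\eps}\big|_{\eps=1}U_\eps=A+x_2\partial_2+x_3\partial_3+x_4\partial_4+2x_5\partial_5,
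	\]
	where $A\in\End V$ preserves degrees. The operator $U_\eps E_tU_\eps^{-1}$ has the kernel $\eps^5\phi_\eps^*(k_t\circ\phi_\eps)(\phi_\eps^*)^{-1}$. Hence $[Y,E_t]$ has a Schwartz kernel, and
	\begin{equation}\label{E:var1}
		\tfrac\partial{\partial\eps}\big|_{\eps=1}\,\eps^5\int f_t\circ\phi_\eps\,d\mu=\str_\mu\bigl(N[Y,E_t]\bigr).
	\end{equation}

	The operator $B:=Y+Y^*=A+A^*-5$ is a constant endomorphism of $V$. By (a) we have $[Y,D]=0$. Taking adjoints gives $[Y^*,D^*]=0$, that is,
	\[
		[Y,D^*]=[B,D^*].
	\]
	In particular, $[Y,\Delta]$ is a left invariant differential operator. The kernel of $E_{t-s}[Y,\Delta]E_s$ is continuous in $s\in[0,t]$ with values in $\mathcal S$. For $s\geq t/2$ this holds because it equals $E_{t-s}([Y,\Delta]k_s)$, and for $s\leq t/2$ it follows by taking adjoints. So \eqref{E:Duhamel} and cyclicity give
	\begin{equation}\label{E:var2}
		\str_\mu\bigl(N[Y,E_t]\bigr)=-t\str_\mu\bigl(N[Y,\Delta]E_t\bigr).
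	\end{equation}

	Write $P_q=(D_q^*D_q)^{a_q}$ and $Q_q=(D_qD_q^*)^{a_q}$. These act in degrees $q$ and $q+1$, respectively, and $\Delta=\sum_q(P_q+Q_q)$. Since $E_t$ commutes with $D$ and $D^*$, the Leibniz rule and cyclicity yield
	\begin{align*}
		\tr_\mu\bigl([Y,P_q]E_t\bigr)=\tr_\mu\bigl([Y,Q_q]E_t\bigr)
		&=a_q\tr_\mu\bigl([B,D_q^*]D_q(D_q^*D_q)^{a_q-1}E_t\bigr)\\
		&=a_q\tr_\mu\bigl(B(P_q-Q_q)E_t\bigr).
	\end{align*}
	Summing over $q$ and using \eqref{E:kappa}, we find
	\begin{align*}
		\str_\mu\bigl(N[Y,\Delta]E_t\bigr)
		&=\sum_q(-1)^q(N_q-N_{q+1})\,a_q\tr_\mu\bigl(B(P_q-Q_q)E_t\bigr)\\
		&=-\kappa\str_\mu(B\Delta E_t).
	\end{align*}
	Together with \eqref{E:var1} and \eqref{E:var2} this gives
	\[
		\tfrac\partial{\partial\eps}\big|_{\eps=1}\,\eps^5\int f_t\circ\phi_\eps\,d\mu=-\kappa\,t\tfrac\partial{\partial t}\int\str(Bk_t)\,d\mu.
	\]

	Now integrate against $dt/t$. For $x\neq e$ we have $k_t(x)\to0$ as $t\to0$ and as $t\to\infty$. Hence both boundary terms on the right vanish, by \eqref{E:bound} and dominated convergence. On the left, \eqref{E:bound} allows us to interchange the derivative with the integrals, because $\phi_\eps$ commutes with dilations and $\eps\mapsto f_1\circ\phi_\eps$ is smooth with values in $\mathcal S$. Thus $\eps^5\int K\circ\phi_\eps\,d\mu$ has derivative zero at $\eps=1$. Applying this to the admissible measures $(\phi_{\eps_0})_*\mu$ shows that the derivative vanishes at every $\eps_0>0$.
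\end{proof}

\section{Evaluation of the orbital integrals}\label{S:orb}

\begin{lemma}\label{L:orb}
	If $\mu$ is an invariant Radon measure on a conjugacy class of $G$ other than $\{e\}$, then $\int K\,d\mu=0$.
\end{lemma}

\begin{proof}
	A conjugacy class is a homogeneous space, so $\mu$ is unique up to a constant factor. By \eqref{E:brackets}, conjugation fixes $x_1$ and $x_2$, and it is generated by the following vector fields, which correspond to $X_1$, $X_2$, $X_3$:
	\begin{equation}\label{E:ad}
		x_2\partial_3+x_3\partial_4,\qquad-x_1\partial_3+x_3\partial_5,\qquad-x_1\partial_4-x_2\partial_5.
	\end{equation}
	They annihilate $x_3^2+2(x_1x_5-x_2x_4)$. There are three kinds of classes.

	(I) \emph{Central points.} Let $z\neq e$ be central, and choose the basis so that $\log z\in\R X_4$. Then $\phi_\eps z=\delta_{\eps^{1/3}}z$. Lemma~\ref{L:inv}, applied to the point mass at $z$, gives
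	\[
		K(z)=\eps^5K(\phi_\eps z)=\eps^{5/3}K(z).
	\]
	Hence $K(z)=0$.

	(II) \emph{Classes with $(x_1,x_2)\neq(0,0)$.} Choose the basis so that $x_1=a>0$ and $x_2=0$. By \eqref{E:ad} these classes are the parabolic cylinders
	\[
		\mathcal C_{a,\nu}=\Bigl\{\Bigl(a,0,x_3,x_4,\frac{\nu-x_3^2}{2a}\Bigr):x_3,x_4\in\R\Bigr\},\qquad\nu\in\R,
	\]
	with invariant measure $d\mu=dx_3\,dx_4$. This measure is admissible, since $x_3,x_4$ have total weight $5<10$. By Lemma~\ref{L:inv} and \eqref{E:K.prop},
	\[
		\Bigl|\int K\,d\mu\Bigr|\leq C\eps^5\int_{\R^2}\bigl(a+|\eps x_3|^{1/2}+|\eps x_4|^{1/3}\bigr)^{-10}dx_3\,dx_4=C'\eps^3.
	\]
	Letting $\eps\to0$ gives $\int K\,d\mu=0$.

	(III) \emph{The planes $x_1=x_2=0$, $x_3=\pm b$ with $b>0$.} The invariant measure is $dx_4\,dx_5$. It is admissible, since $x_4,x_5$ have total weight $6<10$. As $K$ is even, it has the same integral $I$ over both planes. By (II), for every $a>0$,
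	\begin{equation}\label{E:limit}
		\frac1a\int_{\mathcal C_{a,b^2}}K\,dx_3\,dx_4=0.
	\end{equation}
	We let $a\to0$, so that the cylinder opens up into the two planes.

	On the part where $|x_3|\leq b/2$ we have $x_5\geq3b^2/8a$. Since $\int|K|\,dx_4\leq C|x_5|^{-7/3}$ by \eqref{E:K.prop}, this part contributes $O(a^{4/3})$ to \eqref{E:limit}.

	On the rest we use $x_5$ as a coordinate and write $x_3=\pm r$ with $r=\sqrt{b^2-2ax_5}>b/2$. Then $|dx_3|/a=dx_5/r$, and the contribution is
	\[
		\sum_\pm\int_{x_5<3b^2/8a}\frac{K(a,0,\pm r,x_4,x_5)}r\,dx_4\,dx_5.
	\]
	The integrand is bounded by $C(1+|x_4|^{1/3}+|x_5|^{1/3})^{-10}$, uniformly in $a$, and it converges pointwise to $K(0,0,\pm b,x_4,x_5)/b$. By dominated convergence the left hand side of \eqref{E:limit} tends to $2I/b$. Hence $I=0$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Acyclicity was shown in Lemma~\ref{L:acyclic}. By Lemma~\ref{L:orb} every term on the right hand side of \eqref{E:deco} vanishes. So the continuous function $T$ integrates to zero against all test functions on $W$, and $\zeta_\rho'(0)=T(0)=0$. By \eqref{E:tau} the torsion equals one. This proves the theorem.\qed

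\medskip

The deduction of the corollary follows \cite[Section~6]{H25}, and we include it for completeness. Let $R(\rho)$ be the quotient of the two norms. It is multiplicative under direct sums, so we may assume that $\rho$ is irreducible.

Suppose first that $\rho$ is nontrivial. By the theorem, $H^*(M;F_\rho)=0$, and it remains to see that $\tau_\RS(M;F_\rho)=1$. A central one-parameter subgroup meeting $\Gamma$ nontrivially makes $M$ a principal circle bundle over a nilmanifold $M'$. By Schur's lemma the holonomy of $F_\rho$ along the fibers is a scalar. If this scalar is not $1$, the fibers are acyclic. Then $\log\tau_\RS(M;F_\rho)$ is the logarithmic torsion of a fiber times the Euler characteristic of $M'$ \cite[Corollary~0.8]{LST98}, and the latter is zero. If the scalar is $1$, then $F_\rho$ is the pullback of a flat bundle $F'$ over $M'$. By the Gysin sequence, multiplication by the Euler class is bijective on $H^*(M';F')$, which forces $H^*(M';F')=0$. The torsion of $M$ is that of the Gysin sequence \cite[Corollary~0.9]{LST98}, and so it is trivial. In both cases $R(\rho)=1$.

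Finally, $R$ is continuous on the space of unitary characters of $\Gamma$ by \cite[Proposition~3.18]{H22}. The trivial character is a limit of the nontrivial characters $e^{\ii\langle\xi,p(\cdot)\rangle}$, so $R=1$ there as well.\qed

\begin{thebibliography}{XX}

\bibitem{AQ22}
	P. Albin and H. Quan,
	\textit{Sub-Riemannian limit of the differential form heat kernels of contact manifolds.}
	Int. Math. Res. Not. IMRN 2022, no.~\textbf{8}, 5818--5881.

\bibitem{DH20}
	S. Dave and S. Haller,
	\textit{The heat asymptotics on filtered manifolds.}
	J. Geom. Anal. \textbf{30}(2020), 337--389.

\bibitem{DH22}
	S. Dave and S. Haller,
	\textit{Graded hypoellipticity of BGG sequences.}
	Ann. Global Anal. Geom. \textbf{62}(2022), 721--789.

\bibitem{F22}
	V. Fischer,
	\textit{Asymptotics and zeta functions on compact nilmanifolds.}
	J. Math. Pures Appl. (9) \textbf{160}(2022), 1--28.

\bibitem{FS82}
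	G. B. Folland and E. M. Stein,
	\textit{Hardy spaces on homogeneous groups.}
	Mathematical Notes \textbf{28}. Princeton University Press, Princeton, NJ, 1982.

\bibitem{F86}
	D. Fried,
	\textit{Analytic torsion and closed geodesics on hyperbolic manifolds.}
	Invent. Math. \textbf{84}(1986), 523--540.

\bibitem{H22}
	S. Haller,
	\textit{Analytic torsion of generic rank two distributions in dimension five.}
	J. Geom. Anal. \textbf{32}(2022), Paper No.~248.

\bibitem{H23}
	S. Haller,
	\textit{Regularized determinants of the Rumin complex in irreducible unitary representations of the (2,3,5) nilpotent Lie group.}
	\url{https://arxiv.org/abs/2309.11159}

\bibitem{H25}
	S. Haller,
	\textit{Analytic torsion of nilmanifolds with (2,3,5) distributions.}
	Anal. Geom. Metr. Spaces (2025), doi:10.1515/agms-2025-0028.
	\url{https://arxiv.org/abs/2311.16647}

\bibitem{HS22}
	P. Hochs and H. Saratchandran,
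	\textit{Equivariant analytic torsion for proper actions.}
	\url{https://arxiv.org/abs/2205.04117}

\bibitem{L99}
	J. Lott,
	\textit{Delocalized $L^2$-invariants.}
	J. Funct. Anal. \textbf{169}(1999), 1--31.

\bibitem{LST98}
	W. L\"uck, T. Schick and T. Thielmann,
	\textit{Torsion and fibrations.}
	J. Reine Angew. Math. \textbf{498}(1998), 1--33.

\bibitem{MS91}
	H. Moscovici and R. J. Stanton,
	\textit{$R$-torsion and zeta functions for locally symmetric manifolds.}
	Invent. Math. \textbf{105}(1991), 185--216.

\bibitem{RS71}
	D. B. Ray and I. M. Singer,
	\textit{$R$-torsion and the Laplacian on Riemannian manifolds.}
	Adv. Math. \textbf{7}(1971), 145--210.

\bibitem{R99}
	M. Rumin,
	\textit{Differential geometry on C-C spaces and application to the Novikov-Shubin numbers of nilpotent Lie groups.}
	C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329}(1999), 985--990.

\bibitem{R01}
	M. Rumin,
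	\textit{Around heat decay on forms and relations of nilpotent Lie groups.}
	S\'emin. Th\'eor. Spectr. G\'eom. \textbf{19}(2001), 123--164.

\bibitem{RS12}
	M. Rumin and N. Seshadri,
	\textit{Analytic torsions on contact manifolds.}
	Ann. Inst. Fourier (Grenoble) \textbf{62}(2012), 727--782.

\end{thebibliography}

\end{document}
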